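\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\mean}{\mathbb{E}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\Lip}{\mathrm{Lip}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{The Local Central Limit Theorem in a degenerate Random Medium\\
from a single energy estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the quenched local central limit theorem of Chiarini
and Deuschel for symmetric diffusions in an ergodic, degenerate and unbounded
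medium, under their moment condition $1/p+1/q<2/d$. It rests on one weighted
energy estimate and on Rellich's theorem. No Harnack inequality, oscillation
estimate or iteration scheme is needed.
\end{abstract}

\section{Description of the Main Result}

Let $\{\tau_x\}_{x\in\R^d}$ be a jointly measurable, measure-preserving and
ergodic action of $\R^d$ on a probability space $(\Omega,\mathcal G,\mu)$. For a
random variable $F$ put $F^\omega(x):=F(\tau_x\omega)$. The medium is a random
symmetric $d\times d$ matrix $a$, subject to two conditions.
\begin{itemize}
\item[$(a.1)$] For some random variables $\lambda,\Lambda\ge0$, almost surely
$\lambda|\xi|^2\le\langle a\xi,\xi\rangle\le\Lambda|\xi|^2$ for all $\xi\in\R^d$.
\item[$(a.2)$] $\Lambda\in L^p(\mu)$ and $\lambda^{-1}\in L^q(\mu)$, where
$p,q\in[1,\infty]$ and $1/p+1/q<2/d$.
\end{itemize}
Write $m^\omega:=\Lambda^\omega dx$. The closure in $L^2(m^\omega)$ of
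\begin{equation}\label{eq:form}
\E^\omega(u,v):=\int_{\R^d}\langle a^\omega\nabla u,\nabla v\rangle\,dx,
\qquad u,v\in C_c^\infty(\R^d),
\end{equation}
is a strongly local regular Dirichlet form. We denote its semigroup by
$P^\omega_t$ and its diffusion by $(X^\omega,\PR^\omega_x)$. The formal generator
is $(\Lambda^\omega)^{-1}\nabla\cdot(a^\omega\nabla\,)$. The third condition is
the central limit theorem for this process.
\begin{itemize}
\item[$(a.3)$] There is a symmetric positive definite matrix $\Sigma$ with the
following property. For almost every $\omega$, almost every $o\in\R^d$ and every
ball $A$, locally uniformly in $t\in(0,\infty)$,
\[
\lim_{\eps\to0}\PR_o^\omega(\eps X^\omega_{t/\eps^2}\in A)=\int_Ak_t^\Sigma\,dx,
\qquad
k_t^\Sigma(x):=\frac{\exp(-x\cdot\Sigma^{-1}x/2t)}{\sqrt{(2\pi t)^d\det\Sigma}}.
\]
\end{itemize}

A density is determined only up to null sets, so a statement about its supremum
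requires a version. We take
\begin{equation}\label{eq:version}
p_t^\omega(o,x):=\limsup_{n\to\infty}
\frac{\PR^\omega_o(X^\omega_t\in B(x,1/n))}{m^\omega(B(x,1/n))}.
\end{equation}
Lemma~\ref{lem:density} shows that this is the transition density with respect
to $m^\omega$. For any other version, suprema over $x$ are to be read as
essential suprema.

We call a medium \emph{locally elliptic} if
$(\lambda^\omega)^{-1},\Lambda^\omega\in L^\infty_{loc}(\R^d)$. In such a medium
it is classical that the diffusion can be started from every point, with a
transition density that is continuous in $(o,x)$. As in \cite{CD} and
\cite[Section~2]{CDinv}, this is the process meant in statements about all
starting points. Formula \eqref{eq:version} then returns the continuous density.

\begin{theorem}[Chiarini and Deuschel {\cite[Theorem 1.1]{CD}}]\label{thm:main}
Let $d\ge2$ and let $(a.1)$--$(a.3)$ hold. For $\mu$-almost every $\omega$ and
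almost every $o\in\R^d$,
\begin{equation}\label{eq:main}
\lim_{\eps\to0}\ \sup_{|x-o|\le r}\ \sup_{t\in I}\
\bigl|\eps^{-d}p^\omega_{t/\eps^2}(o,x/\eps)
-\mean_\mu[\Lambda]^{-1}k_t^\Sigma(x)\bigr|=0
\end{equation}
for every $r>0$ and every compact $I\subset(0,\infty)$. If the medium is almost
surely locally elliptic, then almost surely \eqref{eq:main} holds for every
$o\in\R^d$.
\end{theorem}

\paragraph{The method.}
The proofs of this theorem and of its lattice analogues that are known to us
follow Barlow and Hambly \cite{BH} and Croydon and Hambly \cite{CH}: they first
show that the rescaled kernels are asymptotically equicontinuous. In \cite{CD},
as in \cite{ADS} on the lattice, this comes from a parabolic Harnack inequality.
That inequality takes three Moser iterations, a weighted Poincar\'e inequality,
estimates for $\log u$ and the Bombieri--Giusti lemma. The later works
\cite{ACS,AT,BS} on random conductances bypass the full Harnack inequality. They
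still need a maximal inequality obtained by iteration, a logarithmic estimate,
and decay of oscillations along a chain of scales.

We use the smoothness of the Gaussian limit in place of any continuity estimate
for the kernels. Let $u_t^\eps$ be the rescaled kernel and $g_t$ its expected
limit. Rellich's theorem turns $(a.3)$ into local $L^2$ convergence. With
$P^\eps_s$ the rescaled semigroup, one has
\[
u^\eps_t-g_{t-s}=P_s^\eps(u^\eps_{t-s}-g_{t-s})+(P^\eps_sg_{t-s}-g_{t-s}).
\]
So two properties are needed, both uniformly in $\eps$: $P_s^\eps$ should map
$L^2$ into $L^\infty_{loc}$, and for small $s$ it should move mass only a short
distance. Both follow from differentiating the single quantity
$\int(t+\psi^2)^\kappa u_t^2\,dm$, where $u_t$ solves the heat equation and
$\psi$ is the truncated distance to the support of $u_0$.

The ingredients have a history. Closing an $L^2$ estimate by means of the bound
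on the total mass is Nash's idea \cite{Nash}. The closest precedent for
Proposition~\ref{prop:energy} is the work of Mourrat and Otto \cite{MO}, which
builds on \cite{GNO} and is extended to unbounded conductances in \cite{ACSY}.
They obtain heat kernel upper bounds by coupling $\|u_t\|_2$ to a polynomially
weighted $L^2$ norm through an anchored Nash inequality. Putting the time into
the weight replaces their coupled system by one linear differential inequality.
Absorbing the error term by taking a high power of the weight is a standard
device. Passing from convergence in an integral norm to uniform convergence is
familiar from the study of correctors, as in \cite{CDinv}.

\begin{remark}\rm
Besides the construction of the process and the standard facts collected in the
appendix, we quote only the Sobolev and Rellich--Kondrachov theorems on a ball
and the ergodic theorem. Continuity of the density in a locally elliptic medium
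enters only the last sentence of Theorem~\ref{thm:main}, as it does in
\cite{CD}.
\end{remark}

\begin{remark}\rm
Our estimates need not be scale invariant. For this reason averages of
$\Lambda^p+\lambda^{-q}$ are taken only over balls centred at the origin, and
the control of their moving averages required in \cite{CD} plays no role.
\end{remark}

Section~\ref{sec:model} freezes the environment and records a Sobolev
inequality. Section~\ref{sec:estimates} contains the energy estimate and its
consequences. The limit theorem is proved in Section~\ref{sec:lclt}.

\section{Deterministic Model and Sobolev inequality}\label{sec:model}

Balls are open, and $B_\ell:=B(0,\ell)$. Let $d\geq 2$, let $a$ be a measurable
field of symmetric matrices on $\R^d$, and let $\lambda,\Lambda\geq0$ be
measurable. We assume:
\begin{itemize}
\item[$(b.1)$] $\lambda(x)|\xi|^2\le\langle a(x)\xi,\xi\rangle\le\Lambda(x)|\xi|^2$
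for almost every $x$ and all $\xi$;
\item[$(b.2)$] for some $p,q\in(1,\infty)$ with $1/p+1/q<2/d$ and some $K<\infty$,
\[
\frac1{|B_\ell|}\int_{B_\ell}(\Lambda^p+\lambda^{-q})\,dx\le K
\qquad\text{for all }\ell\ge1.
\]
\end{itemize}
We keep the notation $m,\E,P_t,X,p_t$ without the superscript $\omega$, and call
$\F$ the domain of $\E$. The measure $m$ has the same null sets as Lebesgue
measure.

\paragraph{Notation.}
We write $\E(v):=\E(v,v)$, and $(\cdot,\cdot)$, $\|\cdot\|_2$ refer to $L^2(m)$.
Spaces on a ball are taken with Lebesgue measure unless $m$ is displayed. Fix
$R\ge1$ and put
\[
B:=B_R,\qquad D:=B_{R+2}.
\]
The constants denoted by $C$ or hidden in $\lesssim$ depend only on
$d,p,q,K,R$. For instance $m(D)\lesssim1$. Define exponents by
\[
p^*:=\frac p{p-1},\qquad \beta:=\frac{2q}{q+1}\in(1,2),\qquad
\frac1\rho:=\frac1\beta-\frac1d,\qquad \sigma:=\frac\rho{p^*}.
\]
The condition $1/p+1/q<2/d$ says exactly that $\rho>2p^*$, that is, $\sigma>2$.
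We may therefore define $\kappa\in(2,\infty)$ by
\begin{equation}\label{eq:kappa}
\frac{2\kappa-2}{\kappa-2}=\sigma .
\end{equation}
By the Sobolev and Rellich--Kondrachov theorems \cite[Theorem~7.26]{GT},
$W^{1,\beta}(D)$ embeds continuously in $L^\rho(D)$ and compactly in
$L^{2p^*}(D)$. The following consequence is standard; compare
\cite[Section~2]{CDinv}.

\begin{proposition}[Sobolev inequality]\label{prop:sobolev}
For every $v\in\F$,
\begin{equation}\label{eq:sobolev}
\|v\|^2_{L^\sigma(D,m)}\lesssim\|v\|^2_{W^{1,\beta}(D)}\lesssim\E(v)+\|v\|_2^2 .
\end{equation}
\end{proposition}

\begin{proof}
H\"older's inequality gives
$\int_D|v|^\sigma dm\le\|\Lambda\|_{L^p(D)}\|v\|_{L^\rho(D)}^\sigma$, whence the
first bound. It also gives
$\|\phi\|^2_{L^\beta(D)}\le\|\lambda^{-1}\|_{L^q(D)}\int_D\lambda\phi^2\,dx$ for
any $\phi$. Take $\phi=v$ and $\phi=|\nabla v|$, and use $(b.1)$.
\end{proof}

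\section{Estimates for the semigroup}\label{sec:estimates}

\subsection{The weighted energy estimate}

\begin{proposition}\label{prop:energy}
Let $A\subset B$ be a ball, $u_t:=P_t1_A/m(A)$ and
$\psi:=1\wedge\dist(\cdot,A)$. For $0<t\le1$,
\begin{equation}\label{eq:energy}
\int_{\R^d}(t+\psi^2)^\kappa u_t^2\,dm\lesssim t
\qquad\text{and}\qquad
0\le1-\int_Du_t\,dm\lesssim t .
\end{equation}
\end{proposition}

\begin{proof}
We have $u_t\ge0$ and $\int u_t\,dm\le1$. Dropping the time index, set
\[
h:=t+\psi^2,\qquad w:=h^{\kappa/2},\qquad Z(t):=\|wu\|_2^2 .
\]
The function $Z$ is continuous on $[0,1]$ and $C^1$ on $(0,1]$. Since $\psi$
vanishes on $A$, $Z(0)=0$. The weight $w$ is bounded and Lipschitz in space, with
$|\nabla w|^2\le\kappa^2h^{\kappa-1}$. By \eqref{eq:heat} and
Lemma~\ref{lem:product},
\[
Z'=\kappa\int h^{\kappa-1}u^2\,dm-2\E(u,w^2u),\qquad
\E(u,w^2u)=\E(wu)-\int u^2\langle a\nabla w,\nabla w\rangle\,dx .
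\]
The upper bound in $(b.1)$ therefore yields
\begin{equation}\label{eq:diff}
Z'+2\E(wu)\le3\kappa^2\int h^{\kappa-1}u^2\,dm .
\end{equation}
Outside $D$ we have $h\ge1$, so that part of the integral is at most $Z$. On $D$
we apply H\"older's inequality with exponents $\kappa/(\kappa-2)$ and
$\kappa/2$, and then \eqref{eq:kappa} and \eqref{eq:sobolev}:
\begin{align*}
\int_Dh^{\kappa-1}u^2\,dm=\int_D(wu)^{2-2/\kappa}\,u^{2/\kappa}\,dm
&\le\|wu\|_{L^\sigma(D,m)}^{2-2/\kappa}\Bigl(\int u\,dm\Bigr)^{2/\kappa}\\
&\lesssim\bigl(\E(wu)+Z\bigr)^{1-1/\kappa}.
\end{align*}
The last exponent is less than one, so Young's inequality turns \eqref{eq:diff}
into
\[
Z'+\E(wu)\le C(1+Z).
\]
Hence $Z(t)\le e^{Ct}-1$, and an integration gives
\begin{equation}\label{eq:gronwall}
Z(t)+\int_0^t\E(w_su_s)\,ds\lesssim t,\qquad 0<t\le1 .
\end{equation}
This contains the first claim.

For the second, take $\chi\in C_c^\infty(D)$ with $0\le\chi\le1$,
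$|\nabla\chi|\le2$ and $\chi=1$ on $B_{R+1}$. Outside $B_{R+1}$ the weight $w$
equals $(1+t)^{\kappa/2}\ge1$, which is constant in space. Thus
\[
\Bigl|\frac d{dt}(u,\chi)\Bigr|=|\E(u,\chi)|\le|\E(wu,\chi)|\le\E(wu)+\E(\chi).
\]
Since $(u_0,\chi)=1$ and $\E(\chi)\le4m(D)$, \eqref{eq:gronwall} gives
$\int_Du_t\,dm\ge(u_t,\chi)\ge1-Ct$.
\end{proof}

\subsection{Comparison with a Lipschitz function}

For a bounded Lipschitz function $g$ on $\R^d$ let
$\|g\|_{\Lip}:=\|g\|_\infty+\|\nabla g\|_\infty$.

\begin{proposition}\label{prop:compare}
For every such $g$, every $v\in L^2(m)$ and $0<s\le1$,
\begin{equation}\label{eq:compare}
\|P_sv-g\|_{L^\infty(B)}\lesssim s^{-\kappa/2}\,\|v-g\|_{L^2(D,m)}
+s^{1/(2\kappa)}\bigl(\|v\|_2+\|g\|_{\Lip}\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Let $A=B(z,\delta)\subset B$, and let $u$ and $\psi$ be as in
Proposition~\ref{prop:energy}. By symmetry of $P_s$, the $m$-average of $P_sv$
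over $A$ equals $(v,u_s)$. We split
\[
(v,u_s)-g(z)=\int_D(v-g)u_s\,dm+\int_{D^c}vu_s\,dm
+\int_D(g-g(z))u_s\,dm-g(z)\Bigl(1-\int_Du_s\,dm\Bigr).
\]
By \eqref{eq:energy}, $\|u_s\|_2\lesssim s^{-\kappa/2}$ and
$\|1_{D^c}u_s\|_2\lesssim s^{1/2}$. With the Cauchy--Schwarz inequality this
bounds the first two terms. The fourth term is at most $Cs\|g\|_\infty$ in
absolute value. For the third, note that $|y-z|\le\delta+\diam(D)\psi(y)$ for
$y\in D$, and that
\[
\int_D\psi u_s\,dm\le\Bigl(\int_D\psi^\kappa u_s\,dm\Bigr)^{1/\kappa}
\le\Bigl(m(D)\int\psi^{2\kappa}u_s^2\,dm\Bigr)^{1/(2\kappa)}
\lesssim s^{1/(2\kappa)} .
\]
So the third term is at most $C(\delta+s^{1/(2\kappa)})\|g\|_{\Lip}$ in absolute
value. Finally let $\delta\to0$. By Lebesgue's differentiation theorem, the
average of $P_sv$ over $A$ tends to $P_sv(z)$ for almost every $z\in B$.
\end{proof}

For a ball $U$, let $N_t(U)$ be the norm of $P_t:L^2(m)\to L^\infty(U)$. It is
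non-increasing in $t$, because the semigroup contracts $L^2(m)$. The choice
$g=0$ in \eqref{eq:compare} gives
\begin{equation}\label{eq:ultra}
N_t(B)\lesssim(1\wedge t)^{-\kappa/2},\qquad t>0 .
\end{equation}
As $R$ is arbitrary, $N_t(U)<\infty$ for every ball $U$.

\subsection{The transition density}

\begin{lemma}\label{lem:density}
The following holds for almost every $o$, and for every $o$ if the medium is
locally elliptic. For all $s,t>0$ and all balls $U\ni o$, the function
$p_t(o,\cdot)$ is an $m$-density of $\PR_o(X_t\in\cdot\,)$, and
\begin{equation}\label{eq:density}
\|p_t(o,\cdot)\|_2\le N_t(U),\qquad
p_{t+s}(o,\cdot)=P_s\,p_t(o,\cdot)\quad\text{in }L^2(m).
\end{equation}
\end{lemma}

\begin{proof}
Given $t>0$, $v\in C_c(\R^d)$ and a ball $U$, the inequality
\begin{equation}\label{eq:regular}
|\mean_o[v(X_t)]|\le\|P_tv\|_{L^\infty(U)}
\end{equation}
holds for almost every $o\in U$. Both sides are continuous in $v$ for the
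uniform norm, in which $C_c(\R^d)$ is separable. It also suffices to consider
balls with rational centre and radius. Hence, for $o$ outside a single null set,
\eqref{eq:regular} holds for all $v$, all $U\ni o$ and all rational $t$. In a
locally elliptic medium the left side is continuous in $o$, and no point has to
be excluded.

For such $o$ we get $|\mean_o[v(X_t)]|\le N_t(U)\|v\|_2$ for rational $t$. This
extends to all $t>0$, since the left side is right-continuous in $t$ and
$N_t(U)$ is non-increasing. By the Riesz representation theorem,
$\PR_o(X_t\in\cdot\,)$ has an $m$-density of $L^2(m)$ norm at most $N_t(U)$. By
Lebesgue's differentiation theorem, it agrees almost everywhere with
\eqref{eq:version}. Finally, the Markov property and symmetry give
$\mean_o[v(X_{t+s})]=(p_t(o,\cdot),P_sv)=(P_sp_t(o,\cdot),v)$.
\end{proof}

\section{Local Central Limit Theorem}\label{sec:lclt}

Two assumptions on the large-scale behaviour of the medium are now added.
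\begin{itemize}
\item[$(b.3)$] As $\eps\to0$, $\Lambda(\cdot/\eps)$ converges to a constant
$\bar\Lambda>0$, weakly in $L^p$ of every ball.
\item[$(b.4)$] For some symmetric positive definite $\Sigma$, almost every $o$
and every ball $A$,
\begin{equation}\label{eq:clt}
\lim_{\eps\to0}\PR_o(\eps X_{t/\eps^2}\in A)=\int_Ak_t^\Sigma\,dx,
\end{equation}
locally uniformly in $t\in(0,\infty)$.
\end{itemize}

\begin{theorem}\label{thm:det}
Assume $(b.1)$--$(b.4)$ and put $g_t:=k_t^\Sigma/\bar\Lambda$. For almost every
$o$, and for every $o$ if the medium is locally elliptic,
\[
\lim_{\eps\to0}\ \sup_{t\in I}\ \sup_{x\in B_R}\
\bigl|\eps^{-d}p_{t/\eps^2}(o,x/\eps)-g_t(x)\bigr|=0
\]
for all $R\ge1$ and all compact $I\subset(0,\infty)$.
\end{theorem}

\begin{proof}
Fix a point $o$ at which Lemma~\ref{lem:density} applies and at which
\eqref{eq:clt} holds for each $t>0$ and each ball $A$. Almost every point
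qualifies. We may assume $R>|o|$.

\smallskip
\emph{Step 1: rescaling.}
For $0<\eps\le1$, the medium $(a,\lambda,\Lambda)(\cdot/\eps)$ satisfies $(b.1)$
and $(b.2)$ with the same $K$. All the estimates above therefore hold for it,
uniformly in $\eps$. We mark its objects with a superscript $\eps$. A change of
variables shows that $P_t^\eps[v(\cdot/\eps)]=(P_{t/\eps^2}v)(\cdot/\eps)$, and
hence that $N^\eps_t(B)=\eps^{-d/2}N_{t/\eps^2}(B_{R/\eps})$. The function
\[
u_t^\eps:=\eps^{-d}p_{t/\eps^2}(o,\cdot/\eps)
\]
is the $m^\eps$-density of $\eps X_{t/\eps^2}$ under $\PR_o$. Applying
\eqref{eq:density} with $U=B_{R/\eps}$, and then \eqref{eq:ultra}, we obtain
\begin{equation}\label{eq:apriori}
u^\eps_{t+s}=P^\eps_su^\eps_t,\qquad
\|u_t^\eps\|_{L^2(m^\eps)}=\eps^{-d/2}\|p_{t/\eps^2}(o,\cdot)\|_2
\le N_t^\eps(B)\lesssim(1\wedge t)^{-\kappa/2}.
\end{equation}

\emph{Step 2: convergence in $L^2$.}
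Fix $t>0$. Since $u^\eps_t=P^\eps_{t/2}u^\eps_{t/2}$, the energies
$\E^\eps(u_t^\eps)$ are bounded in $\eps$, by \eqref{eq:heat} and
\eqref{eq:apriori}. By \eqref{eq:sobolev}, the family $(u_t^\eps)_\eps$ is
bounded in $W^{1,\beta}(D)$, so it is relatively compact in $L^{2p^*}(D)$. Let
$v$ be its limit along some sequence $\eps\to0$. For every ball $A\subset D$,
\eqref{eq:clt} and $(b.3)$ give, along this sequence,
\[
\int_Ak_t^\Sigma\,dx=\lim\int_Au^\eps_t\,\Lambda^\eps\,dx=\bar\Lambda\int_Av\,dx .
\]
Thus $v=g_t$, and the whole family converges to $g_t$ in $L^{2p^*}(D)$. By
H\"older's inequality,
\begin{equation}\label{eq:L2}
\|u_t^\eps-g_t\|^2_{L^2(D,m^\eps)}
\le\|\Lambda^\eps\|_{L^p(D)}\,\|u_t^\eps-g_t\|^2_{L^{2p^*}(D)}\longrightarrow0 .
\end{equation}

\emph{Step 3: uniform convergence.}
By \eqref{eq:version} and the continuity of $g_t$, the supremum of
$|u^\eps_t-g_t|$ over the open ball $B$ equals its essential supremum. As $I$ is
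compact, it is enough to prove that
\[
L:=\limsup_{n\to\infty}\|u^{\eps_n}_{t_n}-g_{t_n}\|_{L^\infty(B)}=0
\qquad\text{whenever }\eps_n\to0\text{ and }t_n\to t>0 .
\]
Fix $0<s<1\wedge t$ and put $s_n:=t_n-t+s$. Then $s_n\to s$, and
$u^{\eps_n}_{t_n}=P^{\eps_n}_{s_n}u^{\eps_n}_{t-s}$ for large $n$. Apply
\eqref{eq:compare} in the rescaled medium at time $s_n$, with
$v=u^{\eps_n}_{t-s}$ and $g=g_{t-s}$. The first term on its right side tends to
zero by \eqref{eq:L2}. In view of \eqref{eq:apriori}, we are left with
\[
L\le\|g_t-g_{t-s}\|_\infty
+Cs^{1/(2\kappa)}\Bigl((1\wedge(t-s))^{-\kappa/2}+\|g_{t-s}\|_{\Lip}\Bigr).
\]
Letting $s\to0$ gives $L=0$.

\smallskip
\emph{Step 4: all starting points.}
Let the medium be locally elliptic and let $o$ be arbitrary.
Lemma~\ref{lem:density} applies at $o$, so it only remains to check
\eqref{eq:clt} for fixed $t$ and $A$. For $s>0$ and $\eps^2<t/s$, the Markov
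property at time $s$ gives
\[
\PR_o(\eps X_{t/\eps^2}\in A)
=\int p_s(o,y)\,\PR_y\bigl(\eps X_{(t-s\eps^2)/\eps^2}\in A\bigr)\,m(dy).
\]
By $(b.4)$ and dominated convergence, this tends to
$\PR_o(X_s\in\R^d)\int_Ak_t^\Sigma\,dx$ as $\eps\to0$. The left side does not
depend on $s$, and $\PR_o(X_s\in\R^d)\to1$ as $s\to0$ by right-continuity of the
paths. This proves \eqref{eq:clt}.
\end{proof}

\subsection{Application to the random medium}

We use the ergodic theorem in the following form \cite[Theorem~7.2]{JKO}. If
$F\in L^\alpha(\mu)$ with $1\le\alpha<\infty$, then almost surely
$F^\omega\in L^\alpha_{loc}(\R^d)$, and $F^\omega(\cdot/\eps)\to\mean_\mu[F]$
weakly in $L^\alpha$ of every ball as $\eps\to0$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $1/p+1/q<2/d\le1$, both exponents exceed one. An infinite exponent can be
replaced by a large finite one without violating $(a.2)$, so we may take
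$p,q\in(1,\infty)$.

Almost every realization then satisfies $(b.1)$--$(b.4)$. Indeed, $(b.1)$
follows from $(a.1)$ by stationarity and Fubini's theorem. The ergodic theorem
with $F=\Lambda^p+\lambda^{-q}$ and $\alpha=1$ shows that the averages in
$(b.2)$ are finite and converge as $\ell\to\infty$; being continuous in $\ell$,
they are bounded for $\ell\geq 1$. With $F=\Lambda$ and $\alpha=p$ it gives
$(b.3)$, where $\bar\Lambda=\mean_\mu[\Lambda]$ is positive because
$\Lambda\ge\lambda>0$. Lastly, $(b.4)$ is $(a.3)$. Both assertions now follow
from Theorem~\ref{thm:det} with $R=|o|+r+1$.
\end{proof}

\appendix
\section{Facts on Dirichlet Forms}

Under $(b.1)$ and $(b.2)$, the functions $\Lambda$ and $\lambda^{-1}$ are
locally integrable. The form \eqref{eq:form} is then closable in $L^2(m)$, the
elements of $\F$ are weakly differentiable, and $\E$ is given on $\F$ by the same
integral; see \cite[Chapter~II]{MR}. The diffusion is provided by
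\cite[Theorem~7.2.2]{FOT}. For $v\in C_c(\R^d)$, extended by zero to the
cemetery state, $x\mapsto\mean_x[v(X_t)]$ is a version of $P_tv$.

The operators $P_t$ are symmetric, preserve positivity, and contract $L^1(m)$
and $L^2(m)$. Let $f\in L^2(m)$ and $u_t=P_tf$. By the spectral theorem,
$t\mapsto u_t$ is continuous from $[0,\infty)$ to $L^2(m)$ and $C^1$ from
$(0,\infty)$ to $\F$, and for $t>0$
\begin{equation}\label{eq:heat}
(\partial_tu_t,\phi)=-\E(u_t,\phi)\quad\text{for all }\phi\in\F,
\qquad \E(u_t)\le t^{-1}\|f\|_2^2 .
\end{equation}

\begin{lemma}\label{lem:product}
If $w$ is bounded and Lipschitz and $v\in\F$, then $wv\in\F$ and
$\nabla(wv)=w\nabla v+v\nabla w$.
\end{lemma}

\begin{proof}
The product rule holds for every weakly differentiable $v$. If
$v\in C_c^\infty(\R^d)$, then $wv$ is Lipschitz with compact support, and its
mollifications converge to it in the norm $(\E(\cdot)+\|\cdot\|_2^2)^{1/2}$ by
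dominated convergence. So $wv\in\F$, and by $(b.1)$
\[
\E(wv)\le2\|w\|_\infty^2\,\E(v)+2\|\nabla w\|_\infty^2\|v\|_2^2 .
\]
Multiplication by $w$ thus extends from $C_c^\infty(\R^d)$ to a bounded operator
on $\F$.
\end{proof}

\end{document}
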